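\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}
{\hfill\rule{.5em}{1em}\medskip}

\begin{document}
\title{Yamabe Constants and the Hodge Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of LeBrun's theorem that the Fubini--Study class is,
up to diffeomorphism, the only maximizer of the Yamabe constant on $\CP_2$.
The argument rests on the Hodge theorem and an explicit test function. It
needs neither gauge theory, the Atiyah--Singer theorem, the solution of the
Yamabe problem, nor the classification of complex surfaces.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth compact $4$-manifold, and write $s_g$ and $d\mu_g$ for the
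scalar curvature and volume form of a Riemannian metric $g$. The
\emph{Yamabe constant} of the conformal class $[g]$ and the \emph{Yamabe
invariant} of $M$ are
$$Y_{[g]}=\inf_{\hat g\in[g]}
\frac{\int_M s_{\hat g}\,d\mu_{\hat g}}{\sqrt{\int_M d\mu_{\hat g}}}
\qquad\mbox{and}\qquad Y(M)=\sup_{[g]}Y_{[g]}.$$
Let $\Delta=d^*d$. The metric $v^2g$ has scalar curvature
$v^{-3}(6\Delta+s)v$, so
\begin{equation}\label{sob}
Y_{[g]}\,\|v\|_{L^4}^2\le\int_M\left(6|dv|^2+sv^2\right)d\mu
\end{equation}
for smooth $v>0$. Applying this to $\sqrt{v^2+\delta}$ and letting
$\delta\to0$ extends it to all smooth $v$.

LeBrun \cite{leb} computed $Y(\CP_2)$ by means of the perturbed Seiberg--Witten
equations. Gursky and LeBrun \cite{GL} soon found a much simpler proof, which
is the closest predecessor of this one. They couple a spin$^c$ Dirac operator
to a connection with harmonic curvature, and obtain a harmonic spinor from the
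index theorem. They then rescale the metric by the ground state of a Yamabe
operator with Lipschitz potential, which leads to a trichotomy for metrics of
class $C^{2,\alpha}$. Their treatment of equality invokes Yau's theorem on
K\"ahler surfaces of non-negative scalar curvature, the classification of
surfaces, and Lichnerowicz's theorem on automorphism groups.

We keep their choice of harmonic curvature and dispense with the machinery
just listed. Our unknown is a function plus a self-dual $2$-form, viewed as a
quaternion $q$ acting on tangent vectors. It solves a zeroth-order perturbation
of $da=d^*\phi$, so the Hodge theorem is enough to produce a solution
(\S\ref{conn}). Differentiating the equation once shows (\S\ref{key}) that
$u=|q|^{2/3}$ satisfies, in a regularized sense,
$$\int_M\left(6|du|^2+su^2\right)d\mu\le 2\sqrt2\int_M|\rho|\,u^2\,d\mu,$$
where $\rho$ is the harmonic representative of $2\pi c_1$. The upper bound is
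then the Cauchy--Schwarz inequality. A single Gauss--Bonnet formula gives both
the lower bound and the identification of the extremal metric (\S\ref{yam}).
The outcome is a proof of the full result of \cite{leb}:

\begin{main}\label{A}
Every conformal class $[g]$ on $\CP_2$ satisfies $Y_{[g]}\le12\sqrt2\pi$.
Equality holds iff some diffeomorphism of $\CP_2$ pulls $[g]$ back to the
Fubini--Study class. In particular, $Y(\CP_2)=12\sqrt2\pi$.
\end{main}

Several ingredients have a history. Our operator is the spin$^c$ Dirac
operator of \cite{GL}, written in Scorpan's model of spinors as
endomorphisms of the tangent bundle \cite{sco}, and (\ref{weitz}) below is its
Lichnerowicz formula. The gain from this model is that the index can be read
off from the Betti numbers; no facts about spinors will be assumed. Testing
with a power of the length of a spinor goes back to Hijazi \cite{hij}; see
\cite{HM} for the spin$^c$ case, and \cite{CGH,FL} for the versions based on a
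refined Kato inequality, which we follow. That Gauss--Bonnet yields the lower
bound is remarked in \cite{GL}; we arrange that argument so that an
eigenfunction suffices, and no minimizer has to be found.

\section{Connections and Self-Duality}\label{conn}

From now on $M=\CP_2$ with its complex orientation, so that $b_1=b_-=0$,
$b_+=1$ and $c_1^2=9$. Fix a smooth metric $g$, and let $\rho$ be the harmonic
$2$-form representing $2\pi c_1$. It depends only on $[g]$, and it is self-dual
because $b_-=0$. We measure $2$-forms by
$|\rho|^2=\sum_{i<j}\rho_{ij}^2$ in an orthonormal frame. Then
$\int|\rho|^2d\mu=\int\rho\wedge\rho=36\pi^2$, so
\begin{equation}\label{f}
f:=2\sqrt2\,|\rho|\qquad\mbox{satisfies}\qquad\|f\|_{L^2}=12\sqrt2\pi .
\end{equation}

Identify $2$-forms with skew endomorphisms of $TM$ by
$\phi(X,Y)=\langle\phi X,Y\rangle$. Then
$$E=\R\cdot1\oplus\Lambda^+\subset\operatorname{End}(TM)$$
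is a bundle of quaternion algebras, with imaginary part $\Lambda^+$, and its
elements commute with those of $\Lambda^-$. We give $E$ the quaternion norm,
for which $|qX|=|q|\,|X|$. Polarizing, we have
\begin{equation}\label{pol}
\langle pX,qY\rangle+\langle pY,qX\rangle
=2\langle p,q\rangle\langle X,Y\rangle\qquad(p,q\in E).
\end{equation}

Let $\nabla$ be the Levi-Civita connection, and split its curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ as $R=R^++R^-$, where $R^\pm$ takes
values in $\Lambda^\pm$. Recall \cite{AHS,bes} that the curvature operator on
$\Lambda^+\oplus\Lambda^-$ is symmetric, with diagonal blocks $W_\pm+s/12$,
where $W_\pm$ are trace-free, and with off-diagonal blocks given by the
trace-free Ricci tensor $\mathring r$. The trace of the first block is
\begin{equation}\label{tr}
\sum_{i<j}\langle e_i,R^+(e_i,e_j)e_j\rangle=\frac s4 ,
\end{equation}
where $e_1,\dots,e_4$ is any orthonormal frame.

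We begin by exchanging $R^+$ for a curvature whose size we know.

\begin{prop}\label{connection}
There are a section $J$ of $\Lambda^+$ with $J^2=-1$ and a $\Lambda^+$-valued
$1$-form $A$ such that the metric connection $\nabla^A=\nabla+A$ on $TM$
preserves $J$ and has curvature
$$R^A=-\tfrac12\,\rho\otimes J+R^- .$$
\end{prop}
\begin{proof}
Let $g_0$ be the Fubini--Study metric and $\omega_0$ its K\"ahler form. Then
$\Lambda^+_{g_0}=\R\omega_0\oplus K$, where $K$ is isomorphic to the real
bundle underlying the canonical line bundle. The wedge product is positive
definite on $\Lambda^+_{g_0}$ and negative definite on $\Lambda^-_g$, so the
projection $\Lambda^+_{g_0}\to\Lambda^+_g$ along $\Lambda^-_g$ is an
isomorphism. Let $J$ be the image of $\omega_0$, normalized so that $J^2=-1$.
Then $L=J^\perp\subset\Lambda^+_g$ is isomorphic to $K$ as a real bundle. Left
multiplication by $J$ makes $L$ a Hermitian line bundle, and after changing the
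sign of $J$ if necessary we have $c_1(L)=c_1(M)$.

Choose a unitary connection on $L$. By adding an imaginary $1$-form, we may
arrange that its curvature is $-i\rho$. Extend it to a metric connection on
$\Lambda^+=\R J\oplus L$ by declaring $J$ parallel. Every skew endomorphism of
the imaginary quaternions is the commutator with a unique imaginary
quaternion, so this connection equals $\nabla+[A,\cdot\,]$ for some
$\Lambda^+$-valued $1$-form $A$. In other words, it is induced by
$\nabla^A=\nabla+A$.

Now $R^A-R=d^\nabla A+A\wedge A$ takes values in $\Lambda^+$. Hence
$R^A=F+R^-$, where $F$ takes values in $\Lambda^+$ and $[F,\cdot\,]$ is the
curvature of our connection on $\Lambda^+$. Since $[J,J]=0$ and
$[J,\ell]=2J\ell$ for $\ell\in L$, it follows that $F=-\frac12\rho\otimes J$.
\end{proof}

Regard a section $q$ of $E$ as a map $(TM,\nabla)\to(TM,\nabla^A)$. Its
covariant derivative is then $\nabla^Aq=\nabla q+Aq$, and this defines a metric
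connection on $E$. Set
$$D_Aq=\sum_j(\nabla^A_{e_j}q)\,e_j\in\Gamma(TM).$$

\begin{prop}\label{exist}
The equation $D_Aq=0$ has a smooth solution $q\not\equiv0$.
\end{prop}
\begin{proof}
The symbol $q\mapsto q\xi$ is invertible for $\xi\ne0$, so $D_A$ is elliptic,
and hence Fredholm from $L^2_1$ to $L^2$, with smooth kernel. It differs from
$D_0$ by a zeroth-order, and therefore compact, operator. Thus the two have the
same index. Identifying vector fields with $1$-forms, we have
$$D_0(a+\phi)=da-d^*\phi\qquad
(a\in C^\infty(M),\ \phi\in\Gamma(\Lambda^+)).$$
The two terms are $L^2$-orthogonal, so the kernel consists of the constants
plus the self-dual harmonic forms. The cokernel consists of the $1$-forms
$\alpha$ with $d^*\alpha=0$ and $d^+\alpha=0$. These are harmonic, because
$\|d^+\alpha\|^2_{L^2}-\|d^-\alpha\|^2_{L^2}=\int d\alpha\wedge d\alpha=0$.
By the Hodge theorem, the index is $1+b_+-b_1=2>0$.
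\end{proof}

\section{The Key Estimate}\label{key}

Fix such a solution $q$, and for $\varepsilon>0$ put
$$h=|q|^2,\qquad u=h^{1/3},\qquad u_\varepsilon=(h+\varepsilon)^{1/3}.$$
The functions $u_\varepsilon$ are smooth and positive, and converge uniformly
to $u\not\equiv0$ as $\varepsilon\to0$. Consider the quadratic form
$$Q(v)=\int_M\left(6|dv|^2+(s-f)v^2\right)d\mu .$$

\begin{thm}\label{est}
One has
\begin{equation}\label{boch}
2\Delta h+4|\nabla^Aq|^2\le(f-s)h
\end{equation}
at every point of $M$, and
\begin{equation}\label{test}
Q(u_\varepsilon)\le\varepsilon^{2/3}\int_M|s-f|\,d\mu .
\end{equation}
\end{thm}
\begin{proof}
Work at a point where the orthonormal frame satisfies $\nabla e_i=0$, and
write $q_j=\nabla^A_{e_j}q$, $q_{ij}=\nabla^A_{e_i}q_j$ and
$R_{ij}=R(e_i,e_j)$. By Proposition \ref{connection}, and because $R^-$
commutes with $q$,
\begin{equation}\label{comm}
q_{ij}-q_{ji}=R^A_{ij}\,q-qR_{ij}=-\tfrac12\rho_{ij}Jq-qR^+_{ij}.
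\end{equation}
Differentiate the equation $\sum_jq_je_j=0$ along $e_i$, take the inner
product with $qe_i$, and sum over $i$. By (\ref{pol}), this gives
$$0=\sum_{i,j}\langle qe_i,q_{ij}e_j\rangle
=\sum_i\langle q,q_{ii}\rangle
+\sum_{i<j}\langle qe_i,(q_{ij}-q_{ji})e_j\rangle .$$
The first sum on the right is $-\frac12\Delta h-|\nabla^Aq|^2$. By (\ref{comm})
and (\ref{tr}), the second is $\frac12\langle\rho,\sigma\rangle-\frac14sh$,
where $\sigma$ is the $2$-form $\sigma(X,Y)=\langle JqX,qY\rangle$. Thus
\begin{equation}\label{weitz}
2\Delta h+4|\nabla^Aq|^2+sh=2\langle\rho,\sigma\rangle .
\end{equation}
As a $2$-form, $\sigma$ has length $\sqrt2\,h$, and (\ref{boch}) follows.

Next, choose the frame so that the gradient of $h$ at the given point is a
multiple of $e_1$. Then $|dh|\le2|q|\,|q_1|$. The equation $\sum_jq_je_j=0$
implies $|q_1|\le|q_2|+|q_3|+|q_4|$, whence
$|q_1|^2\le3(|\nabla^Aq|^2-|q_1|^2)$. Therefore
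$$|dh|^2\le4h|q_1|^2\le3h|\nabla^Aq|^2 .$$
Substituting $h=u_\varepsilon^3-\varepsilon$, we find
$$|\nabla^Aq|^2\ge3u_\varepsilon|du_\varepsilon|^2
\qquad\mbox{and}\qquad
\Delta h=3u_\varepsilon^2\Delta u_\varepsilon
-6u_\varepsilon|du_\varepsilon|^2 .$$
When these are inserted in (\ref{boch}) the gradient terms cancel, and dividing
by $u_\varepsilon$ leaves
$$6u_\varepsilon\Delta u_\varepsilon+(s-f)u_\varepsilon^2
\le(s-f)\frac{\varepsilon}{u_\varepsilon}\le\varepsilon^{2/3}|s-f| .$$
Integration yields (\ref{test}).
\end{proof}

\section{The Yamabe Invariant of $\CP_2$}\label{yam}

\begin{thm}\label{upper}
Every conformal class on $\CP_2$ has $Y_{[g]}\le12\sqrt2\pi$.
\end{thm}
\begin{proof}
Take $v=u_\varepsilon$ in (\ref{sob}), apply (\ref{test}), and let
$\varepsilon\to0$. The Cauchy--Schwarz inequality and (\ref{f}) then give
\begin{equation}\label{cs}
Y_{[g]}\,\|u\|_{L^4}^2\le\int_Mfu^2\,d\mu\le12\sqrt2\pi\,\|u\|_{L^4}^2 ,
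\end{equation}
and $u\not\equiv0$.
\end{proof}

For the remaining assertions we use the Gauss--Bonnet formula for
$2\chi-3\tau$ \cite[Chapter 6]{bes}, which says that every metric on $\CP_2$
satisfies
\begin{equation}\label{gb}
\int_M\left(s^2+48|W_-|^2-12|\mathring r|^2\right)d\mu=288\pi^2
=(12\sqrt2\pi)^2 .
\end{equation}
(Chern--Weil theory shows that the integral is independent of the metric. Its
value can be read off from $g_0$, which is K\"ahler--Einstein with $W_-=0$, and
has volume $\pi^2/2$ when $s=24$.)

\begin{thm}\label{eq}
If $Y_{[g]}=12\sqrt2\pi$, then $[g]$ contains a metric isometric to a constant
multiple of $g_0$.
\end{thm}
\begin{proof}
Equality in (\ref{cs}) forces $f=cu^2$ for a constant $c>0$. Moreover,
(\ref{sob}) and (\ref{f}) show that
$Q(v)\ge(Y_{[g]}-\|f\|_{L^2})\|v\|_{L^4}^2=0$ for all smooth $v$. We may thus
apply the Cauchy--Schwarz inequality to $Q$, and by (\ref{test})
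$$\left(\int_Mu_\varepsilon\,(6\Delta+s-f)v\,d\mu\right)^2
\le Q(u_\varepsilon)\,Q(v)\longrightarrow0 .$$
Hence, in the sense of distributions,
\begin{equation}\label{el}
(6\Delta+s-f)u=0 .
\end{equation}
For a large constant $C$, it follows that $(6\Delta+C)u=(C+f-s)u$ is
continuous, non-negative and not identically zero. The Green's function of
$6\Delta+C$ is positive, so $u>0$ everywhere. Consequently $\rho$ has no zeros,
and $f$ is smooth and positive.

All of this applies to any metric in the conformal class. We therefore replace
$g$ by $fg$, and choose $A$ and $q$ afresh. Since $|\rho|_{fg}=|\rho|_g/f$, we
now have $f\equiv1$. So $u$ is a positive constant, (\ref{el}) says that
$s\equiv1$, and (\ref{boch}) says that $\nabla^Aq=0$.

The invertible map $q$ thus intertwines $\nabla$ and $\nabla^A$. Hence
$I=q^{-1}Jq\in\Gamma(\Lambda^+)$ is $\nabla$-parallel, and $(g,I)$ is K\"ahler.
By (\ref{comm}),
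$$R^+=-\tfrac12\,\rho\otimes I .$$
As $\rho$ is self-dual, the off-diagonal blocks of the curvature operator
vanish; that is, $\mathring r=0$. Also
$\int s^2d\mu=\int f^2d\mu=288\pi^2$, so (\ref{gb}) gives $W_-=0$.

We now know the whole curvature operator. On $\Lambda^-$ it is $s/12$. On
$\Lambda^+$ it is symmetric, with image in $\R I$ and trace $s/4$, so it is
$s/4$ times the orthogonal projection to $\R I$. The same description applies
to $g_0$, scaled so that $s=1$. The two curvature tensors therefore agree in
unitary frames, and $(g,I)$ has the same constant holomorphic sectional
curvature as this multiple of $g_0$. Finally, any two complete simply connected
K\"ahler manifolds with the same dimension and the same constant holomorphic
sectional curvature are isometric \cite[Theorem IX.7.9]{KN}.
\end{proof}

\begin{prop}\label{lower}
If a conformal class on $\CP_2$ has $W_-=0$ and contains a metric of positive
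scalar curvature, then its Yamabe constant is at least $12\sqrt2\pi$.
\end{prop}
\begin{proof}
Let $g$ be any metric in the class, and let $V$ be its volume. Let $\lambda$ be
the lowest eigenvalue of $6\Delta+s$, and $w>0$ a corresponding eigenfunction.
By hypothesis $(6\Delta+s)v>0$ for some $v>0$, and integrating this against $w$
shows that $\lambda>0$. The metric $w^2g$ has scalar curvature $\lambda w^{-2}$
and volume form $w^4d\mu$, so (\ref{gb}), applied to $w^2g$, gives
$\lambda^2V\ge288\pi^2$. The Rayleigh quotient of the constant function is at
least $\lambda$, and therefore
$$\frac{\int_Ms\,d\mu}{\sqrt V}\ge\lambda\sqrt V\ge12\sqrt2\pi .$$
Now take the infimum over $g$.
\end{proof}

\begin{thm}[Main Theorem]
$Y(\CP_2)=12\sqrt2\pi$, and the conformal classes attaining this value are
exactly the images of $[g_0]$ under diffeomorphisms of $\CP_2$.
\end{thm}
\begin{proof}
Proposition \ref{lower} applies to $[g_0]$, so Theorem \ref{upper} shows that
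$Y(\CP_2)=Y_{[g_0]}=12\sqrt2\pi$. Yamabe constants are unchanged by
diffeomorphisms, and Theorem \ref{eq} shows that there are no other maximizers.
\end{proof}

This establishes Theorem \ref{A}. As in \cite{leb}, a uniqueness statement for
self-dual metrics comes with it; the following case of Poon's theorem
\cite{poon} is immediate from Proposition \ref{lower} and the Main Theorem.

\begin{cor}[Poon]
A metric on $\CP_2$ with $W_-=0$ and $s>0$ is conformally isometric to the
Fubini--Study metric.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer,
\emph{Self-duality in four-dimensional Riemannian geometry},
Proc. Roy. Soc. London Ser. A {\bf 362} (1978), 425--461.

\bibitem{bes} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CGH} D.~M.~J. Calderbank, P. Gauduchon and M. Herzlich,
\emph{Refined Kato inequalities and conformal weights in Riemannian geometry},
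J. Funct. Anal. {\bf 173} (2000), 214--255.

\bibitem{FL} R.~L. Frank and M. Loss,
\emph{Which magnetic fields support a zero mode?},
J. Reine Angew. Math. {\bf 788} (2022), 1--36; arXiv:2012.13646.

\bibitem{GL} M.~J. Gursky and C. LeBrun,
\emph{Yamabe invariants and spin$^c$ structures},
Geom. Funct. Anal. {\bf 8} (1998), 965--977; arXiv:dg-ga/9708002.

\bibitem{HM} M. Herzlich and A. Moroianu,
\emph{Generalized Killing spinors and conformal eigenvalue estimates for
spin$^c$ manifolds}, Ann. Global Anal. Geom. {\bf 17} (1999), 341--370.

\bibitem{hij} O. Hijazi,
\emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator
and Killing spinors}, Comm. Math. Phys. {\bf 104} (1986), 151--162.

\bibitem{KN} S. Kobayashi and K. Nomizu,
\emph{Foundations of Differential Geometry}, Vol.~II, Interscience, 1969.

\bibitem{leb} C. LeBrun,
\emph{Yamabe constants and the perturbed Seiberg--Witten equations},
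Comm. Anal. Geom. {\bf 5} (1997), 535--553; arXiv:dg-ga/9605009.

\bibitem{poon} Y.~S. Poon,
\emph{Compact self-dual manifolds with positive scalar curvature},
J. Differential Geom. {\bf 24} (1986), 97--132.

\bibitem{sco} A. Scorpan,
\emph{Spinors as automorphisms of the tangent bundle},
Trans. Amer. Math. Soc. {\bf 356} (2004), 2049--2066; arXiv:math/0210418.

\end{thebibliography}
\end{document}
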